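\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Field}{\mathbb{F}}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\newcommand{\Patrascu}{P\u{a}tra\c{s}cu}

\floatstyle{boxed}
\newfloat{Procedure}{H}{pro}

\title{Lower Bounds for Linear Operators by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the problem of storing a vector $X \in \Field_2^n$ in $s$ bits so that every entry of $MX$, for a fixed operator $M \in \Field_2^{m \times n}$, can be recovered with $t$ adaptive probes. Ko~\cite{Ko25} proved the first lower bound of order $\min\{\log(m/s), n/\log s\}$ against arbitrary pre-processing, by an information-theoretic analysis of a three-party game. We give a one-page proof of his main theorem, consisting of one application of the pigeonhole principle and one union bound. It shows that all but an exponentially small fraction of operators require
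$$
t \geq \min \left\{ \log (m/s) - 4 ,\ \frac{n}{16 \log s} \right\}.
$$
As in Ko's theorem, the rows of $M$ may be restricted to any sufficiently large set.

The proof applies equally to the Multiphase Communication Game. A similar count shows that most $n \times n$ operators need $\Omega(n \log n)$ wires in circuits with arbitrary gates, at any depth.
\end{abstract}

\section{Introduction}

The usual way to show that a random problem is hard is to check that there are more problems than cheap solutions. This paper is about the following question.
\begin{quote}
Can counting show that most linear operators are hard, even when the pre-processing is non-linear?
\end{quote}
We work in the {\bf cell-probe model} with one-bit cells. An operator $M \in \Field_2^{m \times n}$ with rows $M_1, \ldots, M_m$ is fixed in advance. The input $X \in \Field_2^n$ is mapped to $s$ bits of memory by an arbitrary function, and query $i$ must find $\ip{M_i, X}$ by reading $t$ of these bits. At first sight counting is hopeless, since there are $2^{s 2^n}$ pre-processing functions and only $2^{mn}$ operators. We show that it works once the pre-processing is recorded {\bf only on a short list of test inputs}.

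\paragraph{Previous Results}
Miltersen~\cite{Mil93} used counting to prove strong lower bounds for random non-linear queries. For linear queries, the available bounds long came from methods designed for explicit problems, such as that of Siegel~\cite{Sie04}. These give $t \geq \Omega(\log(m/n)/\log(s/n))$, which is only a constant when $s = m^{0.99}$ and $m \geq n^2$.

Ko~\cite[Theorem 3.1]{Ko25} went beyond this bound. He proved that if $t,s,m$ are large and $\cS \subseteq \Field_2^n$ satisfies
\begin{equation} \label{eq:ko}
m \geq \omega(s \cdot 2^{5t}) \qquad \text{and} \qquad \log|\cS| \geq 10^4 \cdot t \log s,
\end{equation}
then some $m$ queries from $\cS$ have no data structure with space $s$ and $t$ probes. In his Section 3.3 the theorem is restated with $2^{3t}$ and $40$ in place of $2^{5t}$ and $10^4$. The proof builds on \cite{KW20, DL20}. It turns the data structure into a communication process with advantage $2^{-t}$ and conditions on the messages for a random sequence of queries. It then controls mutual information and average min-entropy under this conditioning, and concludes with Pinsker's inequality and Lindsey's lemma. This framework has since led to new dynamic lower bounds~\cite{Ko26a, Ko26b}. We know of no other proof of the static theorem.

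\subsection{Further Connections}

In \Patrascu's Multiphase Communication Game~\cite{Pat10}, taken here with inner product, Alice knows $(M,i)$ and Bob knows $(X,i)$. Bob also receives $s$ bits of advice, which depend on $M$ and $X$ but not on $i$. The two then talk until Alice knows $\ip{M_i,X}$. Data structures for all operators give such a protocol, with the memory as advice~\cite{KW20}. A second relative of our problem is the question of Jukna and Schnitger~\cite{JS10} of how many wires a linear operator needs when the gates are arbitrary. Viola~\cite{Vio19} showed how to turn such circuits into data structures.

\subsection{Our Result}

We prove Ko's theorem in the following form.

\begin{theorem}[Main] \label{thm:main}
Let $t \geq 1$, $s \geq 2$ and $m$ be integers, and let $\cS \subseteq \Field_2^n$. Suppose that
$$
m \geq 12\, s \cdot 2^t \qquad \text{and} \qquad \log |\cS| \geq 16\, t \log s .
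$$
Then at most $|\cS|^{3m/4}$ of the $|\cS|^m$ operators with $m$ rows from $\cS$ have a data structure with space $s$ and $t$ probes.
\end{theorem}

\noindent These hypotheses are weaker than \eqref{eq:ko} and than its restated version, so Theorem~\ref{thm:main} contains both.\footnote{If distinct queries are wanted, take a hard operator and delete its repeated rows. It stays hard, since equal rows can share a query algorithm. Adding rows also preserves hardness. So for $m \leq |\cS|$ there is a hard set of exactly $m$ elements of $\cS$.}

\subsubsection{Implications}

\paragraph{Static Data Structures}
Take $\cS = \Field_2^n$ and the largest admissible $t$. Then, for each $s \geq 2$, all but a $2^{-mn/4}$ fraction of operators obey the bound in the abstract. (If no $t \geq 1$ is admissible, that bound is less than $1$, and every nonzero operator needs a probe.)

\paragraph{Multiphase Communication Game}
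Like Ko's proof, ours covers deterministic protocols for the game. It gives a communication lower bound of $\Omega(\min\{\log(m/s), n\})$; see Remark~\ref{rem:multiphase}.

\paragraph{Circuit Complexity}
In Section~\ref{sec:wires} we use test inputs to prove an $\Omega(n \log n)$ wire bound for exact computation, with no restriction on depth.

\subsubsection{Technical Contribution}

We fix $k = O(2^t \log|\cS|)$ test inputs and write down the memory for each of them. This takes $sk$ bits, a cost shared by all $m$ rows. For each query we also write down the path of its decision tree that the most test inputs follow. From this record one can tell which test inputs follow the path. There are at least $k/2^t$ of them, and the row takes the same value on all of them. For well-chosen test inputs, this leaves only $2^{O(t)}$ candidates for the row. The operator therefore has a description of $sk + O(mt \log s)$ bits, which is less than the $m \log |\cS|$ bits that a typical operator needs.

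The ingredients have precedents. Keeping one popular path and checking it against the memory is Ko's idea~\cite{Ko25}. Encoding a matrix through the answers on several vectors appears in the work of Clifford, Gr{\o}nlund and Larsen~\cite{CGL15}, and in \cite{JS10} for circuits with a linear middle layer. Lemma~\ref{lem:comb} is a version of the standard fact that random linear codes are list-decodable from erasures; see Guruswami~\cite{Gur03}. Our contribution is to put these together by using {\bf one list of test inputs for all operators}. This replaces the whole information-theoretic analysis, and we use no outside result.

\section{Preliminary}

Logarithms are in base $2$, and $[k] = \{1, \ldots, k\}$. We identify an operator with its sequence of rows.

\begin{definition}[Data Structure]
A data structure for $M$ with space $s$ and $t$ probes consists of a function $U : \Field_2^n \to \{0,1\}^s$ and decision trees $\cT_1, \ldots, \cT_m$ of depth at most $t$, such that $\cT_i(U(X)) = \ip{M_i, X}$ for all $i$ and $X$. The function and the trees may depend on $M$ in any way. We call $M$ \emph{easy} if it has such a data structure.
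\end{definition}

By adding dummy probes, we assume that all leaves have depth exactly $t$. We write a root-to-leaf \emph{path} as its sequence of (address, bit) pairs, an element of $([s] \times \{0,1\})^t$. A memory $u \in \{0,1\}^s$ \emph{agrees} with a path if, for each of its pairs $(q,b)$, bit $q$ of $u$ is $b$. The next fact is immediate.

\begin{fact} \label{fact:path}
A tree has $2^t$ paths, and it follows its path $P$ on memory $u$ if and only if $u$ agrees with $P$.
\end{fact}

\begin{definition}[Candidates]
Given test inputs $X_1, \ldots, X_k \in \Field_2^n$ and a set $J \subseteq [k]$, let
$$
\cS_J := \{ a \in \cS \ :\ \ip{a, X_j} \text{ has the same value for all } j \in J \}.
$$
\end{definition}

\section{Main Proof}

We first show that there are few easy operators if $\cS_J$ is small for every large $J$. We then find test inputs with this property.

\subsection{Compression}

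\begin{lemma}[Compression] \label{lem:compress}
Let $k = 2^t r$. Suppose the test inputs $X_1, \ldots, X_k$ satisfy $|\cS_J| \leq L$ whenever $|J| \geq r$. Then at most $2^{sk} \left( (2s)^t L \right)^m$ operators in $\cS^m$ are easy.
\end{lemma}

\begin{proof}
For each easy $M \in \cS^m$, fix a data structure $(U, \cT_1, \ldots, \cT_m)$ and form the following record.

\begin{Procedure}
\begin{enumerate}
\item For each $j \in [k]$, write down the memory $u_j := U(X_j)$.
\item For each $i \in [m]$, write down a path $P_i$ of $\cT_i$ that is followed on $u_j$ for at least $r$ indices $j$. One exists, since $2^t r$ indices are divided among $2^t$ paths.
\end{enumerate}
\caption{The record of an easy operator}
\end{Procedure}

\noindent There are at most $2^{sk} (2s)^{tm}$ possible records. The record alone determines the sets
$$
J_i := \{ j \in [k] \ :\ u_j \text{ agrees with } P_i \}, \qquad i \in [m].
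$$
By Fact~\ref{fact:path}, $J_i$ is the set of $j$ for which $\cT_i$ follows $P_i$ on $u_j$. Hence $|J_i| \geq r$, and for every $j \in J_i$ the value $\ip{M_i, X_j}$ is the label of the leaf of $P_i$. So $M_i$ lies in $\cS_{J_i}$, a set of size at most $L$. It follows that at most $L^m$ operators have any given record.
\end{proof}

\subsection{Combinatorial Lemma}

\begin{lemma} \label{lem:comb}
Let $r = \lceil 2 \log |\cS| \rceil + 2$, $k = 2^t r$ and $d = 2t + 4$. There are test inputs $X_1, \ldots, X_k \in \Field_2^n$ such that $|\cS_J| < 2^d$ whenever $|J| \geq r$.
\end{lemma}

\begin{proof}
Choose $X_1, \ldots, X_k$ uniformly and independently. Enlarging $J$ can only shrink $\cS_J$, so it suffices to consider $|J| = r$. If $|\cS_J| \geq 2^d$, then $\cS_J$ contains $d$ linearly independent vectors.

Fix $J$ and linearly independent $a_1, \ldots, a_d \in \cS$. The $r$ vectors $(\ip{a_1, X_j}, \ldots, \ip{a_d, X_j})$, for $j \in J$, are independent and uniform in $\Field_2^d$. We have $a_1, \ldots, a_d \in \cS_J$ exactly when these $r$ vectors coincide, which has probability $2^{-d(r-1)}$. Take a union bound over $J$ and $a_1, \ldots, a_d$. Since $\binom{k}{r} \leq (ek/r)^r$ and $|\cS| \leq 2^{r/2 - 1}$, the probability of failure is at most
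\[
\binom{k}{r} \cdot |\cS|^d \cdot 2^{-d(r-1)} \ \leq\ (e\, 2^t)^r \cdot 2^{-dr/2} \ =\ (e/4)^r \ <\ 1. \qedhere
\]
\end{proof}

\subsection{Combining the Lemmas}

It remains to substitute the parameters.

\begin{mainagain}[Main, restated]
If $t \geq 1$, $s \geq 2$, $m \geq 12\, s \cdot 2^t$ and $\log|\cS| \geq 16\, t \log s$, then at most $|\cS|^{3m/4}$ operators in $\cS^m$ are easy.
\end{mainagain}

\begin{proof}
Apply Lemma~\ref{lem:compress} to the test inputs of Lemma~\ref{lem:comb}, with $L = 2^{2t+4}$. As $r \leq 3 \log |\cS|$, we have
$$
2^{sk} = 2^{s 2^t r} \leq |\cS|^{m/4}
\qquad \text{and} \qquad
(2s)^t L = s^t \cdot 2^{3t+4} \leq s^{8t} \leq |\cS|^{1/2}.
$$
So the number of easy operators is at most $|\cS|^{m/4} \cdot |\cS|^{m/2} = |\cS|^{3m/4}$.
\end{proof}

\begin{remark}[Multiphase Communication Game] \label{rem:multiphase}
\normalfont
Let $|\cS| \geq 8$ and $m \geq 12\, s \cdot 2^t$. Consider a deterministic protocol with $s$ bits of advice that is correct for all $M \in \cS^m$, $X$ and $i$. Suppose Alice and Bob exchange at most $c$ bits, of which Bob sends at most $t$. Then
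$$
c \geq \tfrac{3}{4} \log|\cS| - 2t - 4 .
$$
To see this, repeat the proof of Lemma~\ref{lem:compress} with $u_j$ the advice for $(M, X_j)$ and with transcripts in place of paths. Once $(M,i)$ is fixed, at most $2^t$ transcripts can occur, so some transcript $P_i$ occurs on at least $r$ test inputs. It occurs on $X_j$ exactly when each of Bob's bits in it is the one he would send, given $(X_j, i, u_j)$ and the earlier bits. So the record again determines the set $J_i$ of these $j$. Alice gives the same answer throughout $J_i$, so $M_i \in \cS_{J_i}$. There are at most $2^c$ choices for each $P_i$, and therefore $|\cS|^m \leq |\cS|^{m/4} (2^{c} \cdot 2^{2t+4})^m$, as claimed. Taking $\cS = \Field_2^n$ and $t = c$ shows that $c > \log(m/s) - 4$ or $c \geq n/4 - 2$.
\end{remark}

\section{Wire Lower Bound for Circuits with Arbitrary Gates} \label{sec:wires}

This section is independent of the main proof. A circuit here is a directed acyclic graph whose gates may compute any Boolean functions, of any fan-in. Its cost is its number of wires.

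\paragraph{Previous Results}
For most operators with $O(n)$ outputs, Ko~\cite{Ko25} obtained $\Omega(n \log^{1/d} n)$ wires at depth $d$, and his bound also allows errors. At depth $2$, G\'al et al.~\cite{GHKPV13} proved $\Omega(n (\log n / \log\log n)^2)$ for the encoders of good codes.

\paragraph{Our Result}
For exact computation, taking the unit vectors as test inputs removes the dependence on depth. The division of gates by fan-in is borrowed from \cite{JS10, Vio19}.

\begin{theorem} \label{thm:wires}
For all but a $2^{-\Omega(n^2)}$ fraction of $M \in \Field_2^{n \times n}$, every circuit that computes $X \mapsto MX$ has more than $\frac14 n \log n$ wires.
\end{theorem}

\begin{proof}
Suppose $M$ has a circuit with at most $\frac14 n \log n$ wires. After deleting isolated gates that are not outputs, it has $O(n \log n)$ nodes. Call a gate \emph{heavy} if its fan-in exceeds $\frac12 \log n$. At most $n/2$ gates are heavy. Write down:
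\begin{itemize}
\item the graph, with its inputs and outputs labeled, in $O(n \log^2 n)$ bits;
\item the truth table of each gate that is not heavy, in at most $\sqrt{n}$ bits per gate;
\item the values of the heavy gates on the unit vectors $e_1, \ldots, e_n$, in at most $n^2/2$ bits.
\end{itemize}
From this record we can evaluate all gates on each $e_j$ in topological order, and so recover every column $Me_j$. Hence at most $2^{n^2/2 + O(n^{3/2} \log n)}$ of the $2^{n^2}$ operators have such a circuit.
\end{proof}

\begin{remark}
\normalfont
Unit vectors cannot give more. Jukna~\cite{Juk10} showed that for every $M \in \Field_2^{n \times n}$, some depth-$2$ circuit with $O(n \log n)$ wires is correct on all of them.
\end{remark}

\end{document}
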